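\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{recurrence}{Recurrence}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\cost}{\operatorname{\mathsf{cost}}}
\newcommand{\opt}{\operatorname{\mathsf{opt}}}
\newcommand{\test}[2]{\langle{#1}\,{#2}\rangle}
\newcommand{\calC}{\mathcal C}
\newcommand{\step}[1]{\medskip\par\noindent\emph{#1}}

\title{Classification via Two-Way Comparisons: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A two-way-comparison decision tree finds a class for a query, drawn from a
weighted ordered set, by means of equality and less-than tests. Chrobak and
Young showed that a cheapest such tree can be computed in $O(n^3m)$ time, where
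$n$ is the number of queries and $m$ is the total size of the (possibly
overlapping) classes. We give a short, self-contained proof of their theorem by
adding one term to the usual recurrence for search trees. The proof needs no
bound on path lengths, no perturbation of the weights, and no dictionary of
subproblems. The algorithm is deterministic and can be run in $O(n^3+m)$ space.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $Q$ be an ordered set of $n$ weighted \emph{queries}, covered by
\emph{classes} of total size $m$. A \emph{two-way-comparison decision tree}
(2WDT) takes a query $q$, asks questions of the forms ``$q=h$?'' and
``$q<h$?'', and names a class that contains $q$. Its \emph{cost} is the number
of questions asked, summed over all queries according to their weights.

Chrobak and Young~\cite{CY} proved that a minimum-cost 2WDT can be found in
$O(n^3m)$ time, which is $O(n^4)$ when the classes partition $Q$. This note
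gives a simpler proof of that theorem, with the same generality and the same
time bound.

\paragraph{Related work.}
When all classes are singletons, a 2WDT is a search tree. For search trees with
three-way comparisons the subproblems are intervals, and Knuth~\cite{Knuth}
found optimal trees in $O(n^2)$ time. With two-way comparisons, failed equality
tests remove keys from the intervals, and exponentially many subproblems can
arise. Spuler~\cite{Spuler} conjectured that it suffices to test for equality
with a heaviest remaining key. Anderson et al.~\cite{AKKL} proved this for
successful searches, by showing that the \emph{side weights} in an optimal tree
do not increase along downward paths, and obtained an $O(n^4)$-time algorithm.
Chrobak et al.~\cite{CGMY} simplified the algorithm and extended it to
unsuccessful searches. Atalig et al.~\cite{ACMSV} used bounds on weights to
prune the dynamic program, saving time when the weights lie in a limited range.

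Trees that classify were studied by Chambers and Chen~\cite{CC} for method
dispatch. For them the heaviest-key rule fails. For instance, if queries $1,2,3$
have weights $2,1,2$ and the classes are $\{1,3\}$ and $\{2\}$, then the optimal
tree asks only ``$q=2$?''. To our knowledge, the only previous proof that optimal
2WDTs can be found in polynomial time is that of~\cite{CY}. It considers the
path from an equality test down to the leaf of a heavier key, and has four
stages. A theory of rotations shows that the outcomes leaving this path are
disjoint~\cite[\S2]{CY}. A bisection argument with a case analysis shows that
the path has at most three tests~\cite[\S3]{CY}. These facts and a perturbation
of the weights confine the subproblems to $O(n^2m)$ ``admissible''
sets~\cite[\S4]{CY}. Finally, signatures and a dictionary allow each admissible
set to be processed in amortized linear time~\cite[\S5]{CY}.

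\paragraph{Our contributions.}
The main point of this note is that the length of the path does not matter.
Tests whose departing outcomes are disjoint can be done in any order, and it is
best to do them by decreasing weight of the queries that they remove. So the
equality tests on the path can be generated by one sweep through the keys, from
heavy to light, and \emph{the weight that a less-than test removes determines
the one moment of the sweep at which to try it}. For a given interval, the whole
sweep then takes $O(n)$ time, however many tests it makes. This observation
replaces the bisection argument, the admissible sets, and the dictionary. All
tables are plain arrays.

Section~\ref{sec:structure} proves the one structural fact that we need
(Theorem~\ref{thm:comb}). Its substance is due to~\cite{CY}: our main exchange
is the net effect of their sequence of rotations, done in one step, and our
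exchange of two keys is theirs too. Ordering tests by side weight goes back
to~\cite{AKKL}. Section~\ref{sec:algorithm} gives the algorithm
(Theorem~\ref{thm:main}), which is the search-tree recurrence
of~\cite{AKKL,CGMY} with one more term, computed by the sweep. No result of
these papers is assumed.

\paragraph{The role of equal weights.}
In~\cite{CGMY,CY}, ties are handled by solving a perturbed instance. Here it is
enough to choose, among the optimal trees, one in which a designated query has
least depth.

\subsection{Definitions}\label{sec:definitions}

An instance $(Q,w,\calC,K)$ consists of a finite, non-empty, totally ordered set
$Q$, weights $w(q)\ge0$, a collection $\calC$ of subsets of $Q$ (the classes),
and a set $K\subseteq Q$ of \emph{keys}. Put $n=|Q|$, $m=\sum_{c\in\calC}|c|$,
and $w(R)=\sum_{q\in R}w(q)$. If some query is in no class then no tree exists,
so we assume otherwise. In particular, $m\ge n$. As usual, adding or comparing
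weights takes unit time.

Each key $h$ provides an \emph{equality test} $\test=h$ and a \emph{less-than
test} $\test<h$. The two \emph{outcomes} of a test are the set of queries that
satisfy it and the complement of that set in $Q$. An \emph{interval} is a
non-empty set of consecutive queries. A \emph{split} of an interval is its
partition into two intervals by a less-than test.

A \emph{tree for} $R\subseteq Q$ is a binary tree with a test at each internal
node and a class at each leaf, such that each $q\in R$, following the outcomes
that contain it, arrives at a leaf whose class contains $q$. The \emph{depth} of
$q$ is the number of tests on its path. The \emph{cost} of the tree is the sum
over $q\in R$ of $w(q)$ times the depth of $q$. Equivalently, it is the sum,
over the internal nodes, of the weight of the queries in $R$ that reach the
node. Let $\opt(R)$ be the least cost of a tree for $R$, or $\infty$ if there is
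none. The problem is to find a tree for $Q$ of cost $\opt(Q)$, or to report
that there is no tree.

A test that sends all the queries reaching it the same way can be spliced out
without increasing any depth. Only finitely many trees have no such test, so the
least cost is attained. Clearly $\opt(R')\le\opt(R)$ for $R'\subseteq R$, and if
a test partitions $R$ into $R'$ and $R''$ then
\begin{equation}\label{eq:root}
  \opt(R)\le w(R)+\opt(R')+\opt(R''),
\end{equation}
with equality if that test is the root of an optimal tree for $R$.

\section{Structural theorem}\label{sec:structure}

Here we describe what an optimal tree looks like when its root violates the
heaviest-key rule.

Let $T$ be a tree for $R$, and let $k\in R$. The \emph{spine} of $T$ is the path
followed by $k$. Let $u_1,\dots,u_d$ be its tests, from the top down. The
\emph{exit} $X_i\subseteq Q$ of $u_i$ is the outcome that does not contain $k$.
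Let $T_i$ be the subtree to which this outcome leads, and let
\[
  S_i=(R\cap X_i)\setminus(X_1\cup\dots\cup X_{i-1})
\]
be the \emph{side set} of queries that enter $T_i$. Call $w(S_i)$ the \emph{side
weight} of $u_i$. An exit is a singleton, a prefix of $Q$ ending before $k$, a
suffix of $Q$ starting after $k$, or $Q\setminus\{k\}$. Hence \emph{any two
exits are nested or disjoint}.

\begin{observation}\label{obs:sort}
Suppose $X_1,\dots,X_j$ are pairwise disjoint. Then permuting $u_1,\dots,u_j$,
each together with its subtree $T_i$, gives a tree for $R$ with the same side
sets. The cheapest permutations are exactly those in which the side weights are
non-increasing.
\end{observation}

\begin{proof}
In every order, the side set of $u_i$ is $R\cap X_i$, for $i\le j$. The only
part of the cost that varies is the sum of each side weight times its position.
\end{proof}

\begin{definition}
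$T$ is a \emph{$(k,c)$-comb} if its spine ends at a leaf with class $c$, its
exits are pairwise disjoint, its side sets are non-empty, and no equality test
on its spine has a key in $c$.
\end{definition}

A single leaf with class $c$ is a $(k,c)$-comb. In any $(k,c)$-comb we have
$k\in c$, so a spine test $\test=g$ has $g\ne k$, its exit and side set both
equal $\{g\}$, and $g\in R\setminus c$.

\begin{theorem}\label{thm:comb}
Suppose $\opt(R)<\infty$. Let $k$ be a heaviest key in $R$, or any query in $R$
if $R$ has no keys. Then there is an optimal tree for $R$ such that (i) its root
is a less-than test with both outcomes meeting $R$, or (ii) its root is
$\test=k$, or (iii) it is a $(k,c)$-comb for some class $c$.
\end{theorem}

\begin{proof}
Among the optimal trees for $R$, let $T$ have the shortest spine, and let $c$ be
the class at the end of that spine. Every side set is non-empty, as otherwise we
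could splice out its test. So the theorem holds if $T$ is a leaf, or if its root
is a less-than test or $\test=k$. In the remaining case the root is $\test=h$
with $h\ne k$, and $X_1=S_1=\{h\}$. Then $R$ contains a key, so $k$ is a
heaviest key in $R$. We show that $T$ is a $(k,c)$-comb.

\step{The exits are pairwise disjoint.}
Suppose not. Let $X_j$ be the first exit that meets an earlier one, and let
$X_i$ be the last of the earlier exits that it meets. Since $X_1,\dots,X_{j-1}$
are pairwise disjoint and $T$ is optimal, Observation~\ref{obs:sort} gives
\[
  w(S_i)\le w(S_1)=w(h)\le w(k).
\]
The exits $X_i$ and $X_j$ are nested, and $S_j\neq\emptyset$ rules out
$X_j\subseteq X_i$. So $X_i\subseteq X_j$.

Remove $u_j$ from its place on the spine and put it in the place of $u_i$, so
that the spine becomes
\[
  u_1,\dots,u_{i-1},\;u_j,\;u_{i+1},\dots,u_{j-1},\;u_{j+1},\dots,u_d .
\]
Hang $u_i$ from the exit of $u_j$, with $T_i$ on its outcome $X_i$ and $T_j$ on
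its other outcome. Because $X_j$ contains $X_i$ and avoids
$X_{i+1},\dots,X_{j-1}$, the queries that now leave the spine at $u_j$ are those
of $S_i\cup S_j$, and $u_i$ sends them to $T_i$ and $T_j$ as before. Queries
outside $X_j$ are also outside $X_i$, so they too keep their leaves. Thus the
new tree is a tree for $R$.

The root of $T_i$ moves from depth $i$ to depth $i+1$, and the root of $T_j$
moves from depth $j$ to depth $i+1\le j$. Every query that stayed on the spine
past $u_j$, including $k$, rises by one level, and the remaining depths do not
change. So the cost increases by at most $w(S_i)-w(k)\le0$, while the spine gets
shorter. This contradicts the choice of $T$.

\step{No equality test on the spine has a key in $c$.}
Suppose $u_i$ is $\test=g$ with $g\in c$. The exit $Q\setminus\{k\}$ of
$\test=k$ would meet $X_1$, so $g\ne k$. Hence $X_i=S_i=\{g\}$ and
$w(g)\le w(k)$. No other exit contains $g$, so if $u_i$ let $g$ pass, then $g$
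would reach the leaf at the end of the spine, whose class contains it.

If $i=d$, replace $u_d$ by that leaf. No depth increases. If $i<d$, change $u_i$
to $\test=k$ and replace $T_i$ by a leaf with class $c$. Then $k$ rises from
depth $d$ to depth $i$, key $g$ moves from depth at least $i$ to depth $d$, and
no other depth changes. The cost increases by at most $(d-i)(w(g)-w(k))\le0$.
Either way we get an optimal tree with a shorter spine, a contradiction.
\end{proof}

\section{Algorithm}\label{sec:algorithm}

We can now derive the theorem of Chrobak and Young.

\begin{theorem}\label{thm:main}
A minimum-cost 2WDT can be computed deterministically in time $O(n^3m)$.
\end{theorem}

\begin{proof}
List the queries as $q_1,\dots,q_n$, with the non-keys first and then the keys
by non-decreasing weight, breaking ties arbitrarily. Let
$Q_t=\{q_1,\dots,q_t\}$. Put $\theta_s=w(q_s)$ if $q_s$ is a key and
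$\theta_s=0$ if it is not, so that $0\le\theta_1\le\dots\le\theta_n$. For each
interval $I$ and each $t\in\{0,\dots,n\}$, define
\[
  F(I,t)=\opt(I\cap Q_t).
\]
The goal is $F(Q,n)$. If $q_t\in I$, then $k=q_t$ is a valid choice in
Theorem~\ref{thm:comb} for $R=I\cap Q_t$. Cases (i) and (ii) of that theorem
lead directly to smaller subproblems of the same form. For case (iii) we use an
auxiliary table.

\step{The table for combs.}
Fix $t\ge1$, let $k=q_t$, and fix a class $c$ containing $k$. For an interval
$A$ with $k\notin A$, define the \emph{level} of $A$ to be
\[
  \lambda(A)=\max\bigl(\{0\}\cup\{s\in\{1,\dots,t\}:\theta_s\le w(A\cap Q_t)\}\bigr).
\]
For an interval $J$ with $k\in J$, and $0\le s\le t$, define
\[
  R(J,s)=J\cap\bigl(Q_s\cup(Q_t\cap c)\bigr).
\]
Thus $R(J,t)=J\cap Q_t$ and $R(J,0)\subseteq c$. Going from $s$ to $s-1$ removes
$q_s$ if $q_s\in J\setminus c$, and otherwise changes nothing. The table
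$G=G_{t,c}$ is defined on these pairs $(J,s)$ as follows.

\begin{recurrence}\label{rec:G}
$G(J,0)=0$. For $s\ge1$, $G(J,s)$ is the least of the following terms, or
$\infty$ if none applies:
\[
\begin{array}{lll}
\text{(skip)} & G(J,s-1)
  & \text{if } q_s\notin J\setminus c;\\[3pt]
\text{(test)} & w(R(J,s))+G(J,s-1)
  & \text{if } q_s\in (J\setminus c)\cap K;\\[3pt]
\text{(cut)} & w(R(J,s))+F(A,t-1)+G(J\setminus A,s)
  & \text{for each split } \{A,J\setminus A\} \text{ of } J\\
 && \text{with } k\notin A \text{ and } \lambda(A)=s.
\end{array}
\]
\end{recurrence}

\begin{lemma}\label{lem:G}
Let $I$ be an interval containing $k$. Then (i) $G(I,t)\ge F(I,t)$, and
(ii) $G(I,t)\le\cost(T)$ for every $(k,c)$-comb $T$ for $I\cap Q_t$.
\end{lemma}

\begin{proof}
\emph{Part (i).} We show that $G(J,s)\ge\opt(R(J,s))$, by induction on $|J|+s$.
For $s=0$, a leaf with class $c$ is a tree for $R(J,0)$. A skip term refers to
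the same set $R(J,s)$. For a test term, apply~\eqref{eq:root} to $\test={q_s}$,
which partitions $R(J,s)$ into $R(J,s-1)$ and the set $\{q_s\}$, of cost zero.
For a cut term, apply~\eqref{eq:root} to the less-than test that makes the
split. It partitions $R(J,s)$ into $R(J\setminus A,s)$ and a subset of
$A\cap Q_{t-1}$.

\step{Part (ii).}
Use the notation of Section~\ref{sec:structure} for the spine of $T$. For each
less-than test $u_i$ on the spine, let $A_i=I\cap X_i$, and call $\lambda(A_i)$
the level of $u_i$. The exits are disjoint, so
$S_i=A_i\cap Q_t=A_i\cap Q_{t-1}$. Each $q_r\in S_i$ has
$\theta_r\le w(q_r)\le w(S_i)$, so
\begin{equation}\label{eq:level}
  q_r\in S_i\quad\text{implies}\quad r\le\lambda(A_i).
\end{equation}
In particular the level of $u_i$ is at least $1$, as $S_i\ne\emptyset$.

We bound $G(I,t)$ by following one sequence of terms of Recurrence~\ref{rec:G}.
Start with $J=I$, and for $s=t,t-1,\dots,1$ do the following.
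\begin{enumerate}
\item For each less-than test $u_i$ of level $s$, in non-increasing order of
  side weight, take the cut term with $A=A_i$, and replace $J$ by
  $J\setminus A_i$.
\item Take the test term if $\test={q_s}$ is on the spine, and the skip term
  if it is not.
\end{enumerate}

Each of these terms applies. Indeed, $J$ is always $I$ minus the exits of the
less-than tests taken so far. So, by disjointness, $J\cap X_i=A_i$ when the turn
of $u_i$ comes, and $u_i$ splits $J$ as Step~1 requires. In Step~2, if
$\test={q_s}$ is on the spine, then $q_s$ is a key in $I\setminus c$ that lies
in no other exit, so $q_s\in(J\setminus c)\cap K$. If it is not on the spine, we
need $q_s\notin J\setminus c$, which is clear unless $q_s\in I\setminus c$. In
that case $q_s$ cannot reach the end of the spine, so it lies in the side set of
some less-than test. By~\eqref{eq:level} that test has level at least $s$, so it
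has already been taken, and $q_s\notin J$.

The sequence takes every spine test once, and it takes them in non-increasing
order of side weight. This is because the less-than tests of level $s$ have side
weight at least $\theta_s$ and (if $s<t$) less than $\theta_{s+1}$, while
$\test={q_s}$ has side weight $\theta_s$. Let $T'$ be $T$ with its spine
permuted into this order. By Observation~\ref{obs:sort},
$\cost(T')\le\cost(T)$.

Along the sequence, the set $R(J,s)$ starts as $I\cap Q_t$, is unchanged by a
skip, and otherwise loses exactly the queries in the exit of the test being
taken. So when $u_i$ is taken, $R(J,s)$ is the set of queries that reach $u_i$
in $T'$. The term pays the weight of this set and, if it is a cut term, also
$F(A_i,t-1)=\opt(S_i)\le\cost(T_i)$. The sequence ends at $G(J,0)=0$. Summing,
$G(I,t)\le\cost(T')\le\cost(T)$.
\end{proof}

\step{The main table.}
Clearly $F(I,0)=0$, and $F(I,t)=F(I,t-1)$ if $q_t\notin I$. The other entries
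satisfy the following.

\begin{recurrence}\label{rec:F}
If $q_t\in I$, then
\[
F(I,t)=\min
\begin{cases}
  w(I\cap Q_t)+F(I',t)+F(I'',t) & \text{for each split } \{I',I''\} \text{ of } I,\\
  w(I\cap Q_t)+F(I,t-1) & \text{if } q_t\in K,\\
  G_{t,c}(I,t) & \text{for each class } c \text{ containing } q_t.
\end{cases}
\]
\end{recurrence}

Indeed, every term is at least $F(I,t)$, by~\eqref{eq:root} and
Lemma~\ref{lem:G}(i). If $F(I,t)$ is finite, apply Theorem~\ref{thm:comb} to
$I\cap Q_t$ and $k=q_t$. In cases (i) and (ii), equality holds
in~\eqref{eq:root}, so a term in the first or second line equals $F(I,t)$. In
case (iii), by Lemma~\ref{lem:G}(ii), a term in the third line is at most
$F(I,t)$.

\step{Running time.}
Let $m_t\ge1$ be the number of classes containing $q_t$, so that
$\sum_t m_t=m$. For $t=1,\dots,n$ in turn, do the following.

First compute the level of each interval that avoids $q_t$, in $O(n)$ time per
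interval. Next, for each class $c$ containing $q_t$, store $c$ as a bit vector
and fill in $G_{t,c}$, taking the intervals $J$ in order of increasing size. For
a given $J$, compute the weights $w(R(J,0)),\dots,w(R(J,t))$ as running sums,
distribute the fewer than $n$ splits of $J$ into buckets by $\lambda(A)$, and
evaluate $G(J,0),\dots,G(J,t)$ in order. \emph{Each split contributes a term to
at most one of these entries}, so all of them together take $O(n)$ time. Thus
$G_{t,c}$ takes $O(n^3)$ time. Finally, compute $F(I,t)$ for all intervals $I$,
in order of increasing size, in $O(n+m_t)$ time each.

The time for one value of $t$ is $O(n^3m_t)$, so the total is $O(n^3m)$. If
$F(Q,n)=\infty$ there is no tree. Otherwise, tracing the minimizing terms back
from $F(Q,n)$ yields an optimal tree: each use of~\eqref{eq:root} above supplies
a test, and each entry $G_{t,c}(J,0)$ supplies a leaf with class $c$.
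\end{proof}

\paragraph{Remarks.}
The algorithm needs only $O(n^3+m)$ space. Store $F$ with its minimizing terms,
and keep one table $G_{t,c}$ at a time. When the traceback selects a term
$G_{t,c}(I,t)$, recompute that table and read off the spine before recursing.
This happens at most once for each $t$, because the calls below this one have
smaller $t$, and other branches of the traceback have intervals disjoint from
$I$. So the extra time is $O(n^4)$. For comparison, the implementations proved
in~\cite{CY} for overlapping classes use $O(n^2m)$ space with randomization, or
$O(n^{2+\epsilon}m)$ space without it, to attain the same running time.

\paragraph{Other inequality tests.}
The proof uses only one property of less-than tests, that their outcomes are a
prefix and a suffix of $Q$. It therefore applies unchanged to any given set of
tests with this property, whether or not they involve keys. In particular it
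covers the tests $\test\le h$, an extension that~\cite{CY} states without proof.

\end{document}
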